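\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\title[Finiteness of Constant Cycle Surfaces]{Finiteness of Constant Cycle Surfaces\\ via Action Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang proved that only finitely many hyperplane sections of a smooth cubic fourfold have a Fano surface that is a constant cycle surface of given order. We give a short proof, which uses neither the algebraicity of zero loci of normal functions nor the theory of cycles on cubic hypersurfaces. It rests on Abel's theorem and an $L^2$-estimate for one-forms on curves. The same proof gives the finiteness of constant cycle Lagrangian subvarieties of given order and bounded degree on every projective hyperk\"ahler variety.
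\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subvariety $S$ of a smooth projective variety $M$ is a constant cycle subvariety if its points define a single class in $\CH_0(M)$. By \cite{BS}, some positive multiple $N[\eta_S]$ of its generic point then lies in the image of $\CH_0(M)\to\CH_0(M_{k(S)})$; we say that $S$ is \emph{$N$-constant}. This paper is about the finiteness of such subvarieties for fixed $N$.

\subsection{Background and Motivation}
Huybrechts introduced the order of a constant cycle curve on a K3 surface, and showed that a linear system contains only finitely many such curves of each order \cite[Prop.~5.1]{Huy}. Huang asked whether this extends to Lagrangian subvarieties of hyperk\"ahler varieties \cite[Question~1.2]{Huang}, and proved the following for the variety of lines $F(X)$ of a cubic fourfold $X$. The definition of the order is recalled in Remark~\ref{order}.

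\begin{thm}[{\cite[Thm.~1.3]{Huang}}]\label{cubic}
Fix a smooth cubic fourfold $X$ and an integer $N>0$. The set of hyperplane sections $Y\subset X$ whose variety of lines $F(Y)\subset F(X)$ is a constant cycle surface of order $N$ is finite.
\end{thm}

The proof in \cite{Huang}, the only one we know of, transfers the problem from $F(X)$ to $X$, and from $F(Y)$ to the curve of lines meeting a given line. It draws on the comparison of $\CH_0(F(X))$ with $\CH_1(X)$, the torsion-freeness of $\CH_1(X)$, the intermediate Jacobians of cubic threefolds, the integral Hodge conjecture for $X$, and a study of singular hyperplane sections. The outcome is a normal function. As in \cite{Huy}, finiteness is then deduced from the deep theorem that zero loci of admissible normal functions are algebraic \cite{BP,Schnell}.

\subsection{Main results}
We prove Theorem~\ref{cubic} without any of these ingredients. The argument only involves the symplectic form of $F(X)$, so it also answers Huang's question in general.

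\begin{thm}\label{main}
Let $M\subset\PP^m$ be a smooth projective variety of dimension $2n>0$ with a holomorphic symplectic form $\sigma$. For all $d,N>0$, only finitely many $n$-dimensional subvarieties $S\subset M$ of degree at most $d$ are $N$-constant.
\end{thm}

The idea is as follows. Cutting with hyperplanes and applying stable reduction, we pass to a family of nodal curves over a compact base. Near the image of any one fibre we can write $\sigma=d\lambda$, and we consider the \emph{action integrals} $\int_\gamma\lambda$ over loops $\gamma$ that stay away from the nodes. They are holomorphic functions on the base, even across the discriminant, and they define an immersion at the points to be counted. At those points they take only finitely many values, being fixed linear combinations of numbers that lie in $\frac1N\ZZ$ by Abel's theorem and are bounded by the Cauchy--Schwarz inequality. So the points cannot accumulate.

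\subsection{Further remarks}
Several ideas are borrowed. Detecting the order by an Abel--Jacobi invariant is due to Huybrechts \cite[Sec.~5]{Huy}. Keeping control of the order by specializing from a surface to a curve is due to Huang \cite[Lem.~2.9]{Huang}. Proposition~\ref{abel} expresses the Abel--Jacobi invariant in the manner of differential characters \cite{CS}. Action integrals are classical coordinates on families of smooth Lagrangians; see Hitchin \cite[Sec.~3]{Hitchin}. Controlling integral classes near the boundary by their Hodge norm is a theme of \cite{CDK,Schnell}. We use no result of these papers.

\medskip
\noindent\textbf{Structure of this paper.}
Section~\ref{sec:cc} treats a single constant cycle subvariety and proves the integrality statement. Section~\ref{sec:toolbox} proves finiteness in families of nodal curves, and Section~\ref{sec:proof} deduces Theorems~\ref{main} and~\ref{cubic}.

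\medskip
\noindent\textbf{Convention.}
Varieties are integral and defined over $\CC$, and subvarieties are closed. Throughout, $M\subset\PP^m$ is a smooth projective variety with the Fubini--Study form $\omega$, and $\sigma$ is a holomorphic two-form on $M$. Chains are piecewise smooth with integer coefficients.

\section{Constant cycle subvarieties}\label{sec:cc}

\subsection{The order}
A morphism $f\colon V\to M$ from a variety $V$ defines a $k(V)$-rational point $\eta_f$ of $M_{k(V)}$.

\begin{defn}
The morphism $f$ is \emph{$N$-constant} if $N[\eta_f]=z_{k(V)}$ in $\CH_0(M_{k(V)})$ for some zero-cycle $z$ on $M$, necessarily of degree $N$. A subvariety is $N$-constant if its inclusion is.
\end{defn}

The condition is unchanged if $V$ is replaced by a resolution. By the localization sequence, it says that the graph $\Gamma_f\subset M\times V$ satisfies
\begin{equation}\label{decomp}
N[\Gamma_f]=z\times[V]+Z\quad\text{in }\CH_{\dim V}(M\times V),
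\end{equation}
with $Z$ supported on $M\times D$ for a closed subset $D\subsetneq V$.

\begin{rmk}\label{order}
In \cite[Def.~2.6]{Huang}, the order of an integral constant cycle surface $S\subset F(X)$ is the order of $[\eta_S]-(o_F)_{k(S)}$ in $\CH_0(F(X)_{k(S)})$, where $o_F\in\CH_0(F(X))$ is Voisin's canonical class of degree one. For other surfaces one takes the least common multiple over the reduced irreducible components. Thus each reduced component of a constant cycle surface of order $N$ is $N$-constant.
\end{rmk}

The next lemma is standard; its first part goes back to Mumford \cite{Mumford}.

\begin{lem}\label{basic}
Let $V$ be smooth and projective, and let $f\colon V\to M$ be $N$-constant.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item We have $f^*\sigma=0$.
\item The restriction of $f$ to any integral curve $C\subset V$ is $N$-constant.
\end{enumerate}
\end{lem}

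\begin{proof}
(i) Let the correspondences in \eqref{decomp} act on $[\sigma]$. As $z\times[V]$ kills $H^2(M,\CC)$, the class $N[f^*\sigma]$ vanishes on $V\setminus D$. It is therefore a combination of divisor classes. Being of type $(2,0)$, it is zero, and so is the holomorphic form $f^*\sigma$.

(ii) A regular system of parameters of $\mathcal{O}_{V,C}$ gives subvarieties $V=V_0\supset\dots\supset V_s=C$ such that each $\mathcal{O}_{V_i,V_{i+1}}$ is a discrete valuation ring. The specialization homomorphism $\CH_0(M_{k(V_i)})\to\CH_0(M_{k(V_{i+1})})$ of \cite[Sec.~20.3]{Fulton} takes a rational point to its reduction. The composite thus takes $N[\eta_f]-z_{k(V)}=0$ to $N[\eta_{f|_C}]-z_{k(C)}$.
\end{proof}

\subsection{An Abel--Jacobi criterion}
Let $T\subset H^2(M,\ZZ)$ be the group of classes of degree zero on every algebraic curve in $M$. It is cut out by linear equations with integer coefficients, which $[\sigma]$ satisfies. Hence $[\sigma]\in T\otimes\CC$. Since $\sigma$ is harmonic, we can fix once and for all an equality of forms
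\begin{equation}\label{sigma}
\sigma=c_1\alpha_1+\dots+c_r\alpha_r,\qquad c_j\in\CC,
\end{equation}
where $\alpha_j$ is the real harmonic form representing a class $t_j\in T$.

Let $M_0\subset M$ be open in the classical topology. Recall that a class in $H^k(M,M_0;\RR)$ is represented by a pair $(\alpha,\theta)$, where $\alpha$ is a closed $k$-form on $M$ and $\theta$ is a form on $M_0$ with $d\theta=\alpha|_{M_0}$ \cite[\S6]{BT}. Its value on a $k$-chain $W$ with boundary in $M_0$ is $\int_W\alpha-\int_{\partial W}\theta$. We call $\theta$ an \emph{integral primitive} of $\alpha$ if this class comes from $H^k(M,M_0;\ZZ)$.

\begin{lem}\label{primitive}
Every closed algebraic subset $K\subset M$ of dimension at most one has an open neighbourhood $M_0$ on which each $\alpha_j$ has a bounded integral primitive $\theta_j$.
\end{lem}

\begin{proof}
Take a neighbourhood $M_0$ that deformation retracts onto $K$. A class in $H^2(M_0,\ZZ)=H^2(K,\ZZ)$ is determined by its degrees on the curves in $K$. So $t_j$ vanishes on $M_0$ and lifts to $H^2(M,M_0;\ZZ)$. Represent the lift by $(\alpha',\theta')$ and write $\alpha_j=\alpha'+d\mu$. Then $(\alpha_j,\theta'+\mu|_{M_0})$ represents the same class. Finally, $\theta_j\coloneqq\theta'+\mu|_{M_0}$ becomes bounded after shrinking $M_0$.
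\end{proof}

On a compact Riemann surface, every smooth one-form decomposes as $h+du+{*dw}$ with $h$ harmonic. The decomposition is orthogonal for the norm $\|\xi\|^2=\int\xi\wedge{*\bar\xi}$, which depends only on the complex structure. We call $h$ the \emph{harmonic part} of the form.

\begin{prop}\label{abel}
Let $C$ be a smooth projective curve, and let $f\colon C\to M$ be $N$-constant. Let $\theta$ be an integral primitive of $\alpha=\alpha_j$ on an open set $M_0\supset f(C)$. Then the harmonic part $h$ of $f^*\theta$ has all its periods in $\frac1N\ZZ$.
\end{prop}

\begin{proof}
Let $\beta$ be a real harmonic one-form on $C$ with integer periods. Since $\beta$ and $*\beta$ are closed, $\int_Ch\wedge\beta=\int_Cf^*\theta\wedge\beta$. By Poincar\'e duality, it suffices to show that this number lies in $\frac1N\ZZ$.

We use Abel's theorem: on a smooth projective variety, a cycle rationally equivalent to zero has trivial Abel--Jacobi invariant \cite[Sec.~9.2]{Voisin}. For a one-cycle, this means that it bounds a $3$-chain over which all harmonic forms of types $(3,0)$ and $(2,1)$ integrate to zero. By conjugation, so do all harmonic $3$-forms. Now $\alpha\wedge\beta$ is harmonic for a product metric on $M\times C$. Hence \eqref{decomp} gives algebraic one-cycles $Z_i$ on $M$, points $p_i\in C$, and a $3$-chain $W_0$ with
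\[
\partial W_0=N\Gamma_f-z\times C-\sum_iZ_i\times p_i,\qquad \int_{W_0}\alpha\wedge\beta=0 .
\]

We move this boundary into $M_0\times C$. Fix $p\in C$, and choose paths $\delta_i$ from $p$ to $p_i$. Choose chains $\delta$ and $E$ in $M$ with
\[
\partial\delta=z-Nf(p),\qquad \partial E=\sum_iZ_i-Nf_*C;
\]
the second exists by projecting $\partial W_0$ to $M$. Then
\[
W\coloneqq W_0+\delta\times C+\sum_iZ_i\times\delta_i+E\times p
\]
has boundary $N(\Gamma_f-f(p)\times C-f_*C\times p)$, which lies in $M_0\times C$. We still have $\int_W\alpha\wedge\beta=0$: the form vanishes on $\delta\times C$ and $E\times p$ for degree reasons, and $\int_{Z_i}\alpha=0$ by the definition of $T$.

The pair $(\alpha\wedge\beta,\theta\wedge\beta)$ represents the cross product of the integral classes $[(\alpha,\theta)]$ and $[\beta]$ in $H^3(M\times C,M_0\times C;\RR)$. Its value on $W$ is therefore an integer. As $\theta\wedge\beta$ vanishes on $f(p)\times C$ and $f_*C\times p$, this value is
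\[
\int_W\alpha\wedge\beta-\int_{\partial W}\theta\wedge\beta=-N\int_Cf^*\theta\wedge\beta.\qedhere
\]
\end{proof}

\section{Finiteness of constant cycle subvarieties}

\subsection{Toolbox: Action integrals}\label{sec:toolbox}
Let $\pi\colon\cC\to B$ be a flat projective family of connected curves with at worst nodes, over a smooth variety $B$. Let $f\colon\cC\to M$ be a morphism, and write $f_b\colon C_b\to M$ for its restriction to a fibre. For $v\in T_bB$, define a one-form on the smooth locus of $C_b$ by
\begin{equation}\label{phi}
\varphi_b(v)\coloneqq(\iota_{\tilde v}f^*\sigma)|_{C_b},
\end{equation}
where $\tilde v$ is a local lift of $v$ to $\cC$. The lift does not matter, since $f_b^*\sigma=0$. Taking holomorphic lifts shows that $\varphi_b(v)$ is a holomorphic form, and that it is $\CC$-linear in $v$.

\begin{prop}\label{curves}
Suppose that $B$ is projective. Then the set $\Sigma$ of points $b\in B$ such that $C_b$ is smooth, $f_b$ is $N$-constant, and $\varphi_b$ is injective, is finite.
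\end{prop}

\begin{proof}
By compactness, it suffices to show that each point $0\in B$ has a classical neighbourhood meeting $\Sigma$ in a finite set. Let $U$ be a small ball around $0$.

\smallskip
\noindent\emph{Step 1: The action integrals.}
Near each node of $C_0$, the family has the form $xy=\varepsilon(b)$ with $\varepsilon(0)=0$. Rescale the coordinates and shrink $U$ so that the charts are disjoint, contain $\{|x|,|y|\le1\}$, and satisfy $|\varepsilon|<1$. Remove the open sets $\{|x|,|y|<1\}$ from $\pi^{-1}(U)$. By Ehresmann's theorem, what remains is diffeomorphic over $U$ to $R\times U$, where $R$ is a compact, possibly disconnected, surface with boundary. If $C_b$ is smooth, the complement of $R\times b$ in $C_b$ is a disjoint union of annuli.

Choose loops $\gamma_1,\dots,\gamma_k$ in the interior of $R$ that generate $H_1(R,\ZZ)$. Apply Lemma~\ref{primitive} to $K=f(C_0)$, and shrink $U$ so that $f(\pi^{-1}(U))\subset M_0$. By \eqref{sigma}, the form $\lambda\coloneqq\sum_jc_j\theta_j$ satisfies $d\lambda=\sigma$ on $M_0$. Define
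\[
a=(a_1,\dots,a_k)\colon U\to\CC^k,\qquad a_i(b)\coloneqq\int_{\gamma_i\times b}f^*\lambda .
\]
This map is smooth, and Cartan's formula gives
\begin{equation}\label{da}
da_i(v)=\int_{\gamma_i\times b}\varphi_b(v),\qquad v\in T_bB .
\end{equation}
The right-hand side is $\CC$-linear in $v$, so $a$ is holomorphic on all of $U$.

\smallskip
\noindent\emph{Step 2: The map $a$ is an immersion at each $b\in\Sigma\cap U$.}
Suppose $da(v)=0$, and put $\varphi=\varphi_b(v)$. By \eqref{da}, the class of $\varphi$ vanishes on $R\times b$, so it comes from the compactly supported cohomology of the complementary annuli. The group $H^1_c$ of an annulus is spanned by one real form. Thus $\varphi$ is cohomologous to a $\CC$-linear combination $\tau$ of closed real one-forms with disjoint supports. Then $\tau\wedge\bar\tau=0$, so $\int_{C_b}\varphi\wedge\bar\varphi=0$. As $\varphi$ is holomorphic, it vanishes. Hence $v=0$.

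\smallskip
\noindent\emph{Step 3: After shrinking $U$, the set $a(\Sigma\cap U)$ is finite.}
For $b\in\Sigma\cap U$, let $h_{j,b}$ be the harmonic part of $f_b^*\theta_j$. The form $f_b^*\lambda$ is closed, hence cohomologous to its harmonic part $\sum_jc_jh_{j,b}$. Therefore
\[
a_i(b)=\sum_jc_j\,p_{ij}(b),\qquad\text{where } p_{ij}(b)\coloneqq\int_{\gamma_i\times b}h_{j,b}.
\]
By Proposition~\ref{abel}, we have $p_{ij}(b)\in\frac1N\ZZ$. It remains to bound these periods.

Taking the harmonic part is an orthogonal projection, and $f_b$ is holomorphic, so
\[
\|h_{j,b}\|^2\le\|f_b^*\theta_j\|^2\le\sup_{M_0}|\theta_j|^2\cdot\int_{C_b}f_b^*\omega .
\]
The last integral is independent of $b$, since the degree of $f_b^*\mathcal{O}(1)$ is. Let $\rho_i$ be a closed one-form with compact support in the interior of $R$ that is Poincar\'e dual to $\gamma_i$. Its norm $\|\rho_i\|_b$ for the complex structure of $R\times b$ is continuous in $b$ on all of $U$, hence bounded after shrinking $U$. By the Cauchy--Schwarz inequality,
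\[
|p_{ij}(b)|=\Big|\int_{R\times b}h_{j,b}\wedge\rho_i\Big|\le\|h_{j,b}\|\cdot\|\rho_i\|_b
\]
is bounded on $\Sigma\cap U$.

\smallskip
\noindent\emph{Step 4: Conclusion.}
By Steps 1 and 3, the set $A\coloneqq a^{-1}(a(\Sigma\cap U))$ is a closed analytic subset of $U$. By Step 2, every point of $\Sigma\cap U$ is isolated in $A$, and so is an irreducible component of $A$. The components of an analytic set form a locally finite family. Hence some neighbourhood of $0$ contains only finitely many points of $\Sigma$.
\end{proof}

\subsection{Proof of finiteness}\label{sec:proof}
To obtain a compact base we use stable reduction, in the following standard form.

\begin{thm}[Stable reduction]\label{stable}
Let $\cC\to B$ be a smooth projective family of connected curves over a variety, and let $f\colon\cC\to M$ be a morphism that is nonconstant on the fibres. There exist a smooth projective variety $\overline{B}$, a dense open subset $B'\subset\overline{B}$, and an \'etale morphism $B'\to B$, such that the pullback of $(\cC,f)$ to $B'$ extends to a flat projective family of connected nodal curves over $\overline{B}$ with a morphism to $M$.
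\end{thm}

Indeed, stable maps to $M$ of fixed genus and degree form a proper Deligne--Mumford stack (\cite{BM}; see also \cite[Sec.~2]{AO}). This stack has a finite surjective cover by a scheme $H$ \cite[Thm.~16.6]{LMB}. One pulls the cover back to $B$, takes a reduced component dominating $B$, and lets $\overline{B}$ be a smooth projective model of it on which the map to $H$ is regular.

\subsubsection{Proof of Theorem~\ref{main}}
The $n$-dimensional subvarieties of $M$ of degree at most $d$ form an open subset of finite type of the Hilbert scheme \cite[\S2]{Gro}. Suppose that the set $\Lambda$ of $N$-constant ones is infinite. Its Zariski closure in this open subset then has a component of positive dimension; let $B$ be the smooth locus of that component. Every nonempty Zariski open subset of $B$ contains infinitely many points of $\Lambda$, so we may shrink $B$ freely.

Let $\cS\subset M\times B$ be the universal family. Choose a projective resolution $\widetilde{\cS}\to\cS$, and let $g\colon\widetilde{\cS}\to M$ be the projection. After shrinking $B$, the morphism $\widetilde{\cS}\to B$ is smooth and each $\widetilde S_b\to S_b$ is a resolution. Embed $\widetilde{\cS}$ in some $\PP^e\times B$, and cut it with $n-1$ general hyperplanes of $\PP^e$. After shrinking $B$ again, Bertini's theorem gives a smooth family $\cC\to B$ of connected curves $C_b\subset\widetilde S_b$, on which $f\coloneqq g|_{\cC}$ is nonconstant.

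Let $b\in\Lambda\cap B$. By Lemma~\ref{basic}(ii), the morphism $f_b$ is $N$-constant. We claim that $\varphi_b$ is injective. Let $0\ne v\in T_bB$. By Lemma~\ref{basic}(i), the form $g^*\sigma$ vanishes on $\widetilde S_b$. So, exactly as in \eqref{phi}, we get a holomorphic one-form
\[
\psi\coloneqq(\iota_{\tilde v}g^*\sigma)|_{\widetilde S_b},\qquad\text{with }\psi|_{C_b}=\varphi_b(v).
\]
As a tangent vector to the Hilbert scheme, $v$ is a nonzero homomorphism $\mathcal{I}_{S_b}\to\mathcal{O}_{S_b}$. Since $S_b$ is integral, it is nonzero at a general point $x\in S_b$, which means that $dg(\tilde v_x)\notin T_xS_b$. But $T_xS_b$ is isotropic of dimension $n$, hence equal to its own $\sigma$-orthogonal. Thus $\psi\ne0$. By the Lefschetz hyperplane theorem, $H^1(\widetilde S_b,\CC)\to H^1(C_b,\CC)$ is injective. So $\varphi_b(v)\neq0$, as claimed.

Now apply Theorem~\ref{stable}. The image of $B'\to B$ is open, so infinitely many points of $B'$ lie over $\Lambda$. As $B'\to B$ is \'etale, they all belong to the set $\Sigma$ of the extended family over $\overline{B}$. This contradicts Proposition~\ref{curves}.\qed

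\subsubsection{Proof of Theorem~\ref{cubic}}
The variety $F(X)$ is a smooth projective fourfold with a holomorphic symplectic form \cite{BD}. A surface $F(Y)$ is the zero scheme of a section of the dual of the tautological rank two bundle on $F(X)$. It therefore has pure dimension two and represents the second Chern class of that bundle, so its Pl\"ucker degree $d$ does not depend on $Y$.

If $F(Y)$ is a constant cycle surface of order $N$, its reduced components have degree at most $d$ and are $N$-constant by Remark~\ref{order}. By Theorem~\ref{main}, they belong to a finite set independent of $Y$. This leaves finitely many possibilities for $F(Y)_{\mathrm{red}}$.

Finally, $F(Y)_{\mathrm{red}}$ determines $Y$. Indeed, the lines of $Y\subset\PP^4$ through a given point of $Y$ are defined by three equations in $\PP^3$, so $Y$ is the union of its lines; and $Y$ is reduced, because $\mathcal{O}_X(1)$ generates $\mathrm{Pic}(X)$.\qed

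\begin{thebibliography}{99}

\bibitem{AO} D.~Abramovich and F.~Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristic}, arXiv:math/9808074.

\bibitem{BD} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension $4$}, C.~R. Acad. Sci. Paris S\'er.~I Math. \textbf{301} (1985), 703--706.

\bibitem{BM} K.~Behrend and Yu.~Manin, \emph{Stacks of stable maps and Gromov--Witten invariants}, Duke Math. J. \textbf{85} (1996), 1--60.

\bibitem{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem{BT} R.~Bott and L.~Tu, \emph{Differential forms in algebraic topology}, Grad. Texts in Math. 82, Springer, 1982.

\bibitem{BP} P.~Brosnan and G.~Pearlstein, \emph{On the algebraicity of the zero locus of an admissible normal function}, Compos. Math. \textbf{149} (2013), 1913--1962.

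\bibitem{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem{CS} J.~Cheeger and J.~Simons, \emph{Differential characters and geometric invariants}, Geometry and topology, Lecture Notes in Math. 1167, Springer, 1985, 50--80.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Gro} A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp.~221 (1960/61).

\bibitem{Hitchin} N.~Hitchin, \emph{The moduli space of complex Lagrangian submanifolds}, Asian J. Math. \textbf{3} (1999), 77--91.

\bibitem{Huang} J.~Huang, \emph{Constant cycle surfaces on Fano varieties of cubic fourfolds}, arXiv:2606.18253 (2026).

\bibitem{Huy} D.~Huybrechts, \emph{Curves and cycles on K3 surfaces}, with an appendix by C.~Voisin, Algebr. Geom. \textbf{1} (2014), 69--106.

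\bibitem{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{Mumford} D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.

\bibitem{Schnell} C.~Schnell, \emph{Complex analytic N\'eron models for arbitrary families of intermediate Jacobians}, Invent. Math. \textbf{188} (2012), 1--81.

\bibitem{Voisin} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
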